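\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CB}{C^{\mathrm{Bayes}}}
\newcommand{\dV}{\,d\mathrm{Vol}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the excess risk expansion for\\
local nearest neighbour classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cannings, Berrett and Samworth obtained asymptotic expansions for the global
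excess risk of the standard, oracle and semi-supervised nearest neighbour
classifiers, uniformly over classes of distributions with possibly unbounded
features. We give a short proof of these results. Given the distance to the
$(k+1)$th neighbour, the vote is binomial. One application of dominated
convergence then identifies the excess risk along each normal to the decision
boundary with a mean squared error. The only probabilistic tools are Bernstein's
inequality and the central limit theorem for the binomial distribution. The
constants, parameter ranges and uniformity are those of the original theorems.
We add one condition that the original proof uses tacitly, namely that the Bayes
classifier does not change its value across very narrow gaps in the support, and
we show that the theorems are false without it.
\end{abstract}

\section{Introduction}

The $k$-nearest neighbour classifier of \citet{FH} is among the oldest
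nonparametric methods, and its risk has been described with steadily increasing
precision. \citet{CH} bounded the limiting risk for $k=1$, and \citet{Stone}
proved universal consistency. Rates of convergence under margin and tail
conditions can be found in \citet{CD}, \citet{GKM} and \citet{DGW}. For the risk
over a compact subset of $\R^d$, \citet{HPS} and \citet{Sam} found the leading
constants. With $n$ observations, the excess risk consists of a variance term of
order $1/k$ and a squared bias term of order $(k/n)^{4/d}$.

\citet{CBS}, henceforth CBS, extended this expansion to the whole of $\R^d$, made
it uniform over classes of distributions, and allowed $k$ to depend on the test
point. Their proof conditions on all $n$ feature vectors. The conditional mean
and variance of the vote are then controlled through the density of each
neighbour, a covering argument and the Efron--Stein inequality. A non-uniform
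Berry--Esseen theorem follows, and the resulting remainders are integrated one at
a time. The semi-supervised case also draws on empirical process theory.

Our purpose is to prove Theorems~1--3 of CBS without any of these tools. Three
observations make this possible. First, it is enough to condition on one number,
the distance to the $(k+1)$th neighbour. The vote is then binomial, and its mean
is an average over a ball, which Taylor's theorem evaluates. Second, the normal
approximation needs no error bound. After rescaling, the error probabilities
along a normal to the decision boundary converge to the tail probabilities of a
single Gaussian variable $T$, and dominated convergence gives $\mathbb{E}T^2/2$
for their weighted integral. This produces both leading terms, together with
their uniformity. Third, the risk is an integral of pointwise error
probabilities, so no random quantity has to be controlled at all test points
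simultaneously.

The printed statements need one correction. CBS use the fact that the close
neighbours of a point away from the decision boundary share its Bayes label. This
does not follow from their assumptions when the support has gaps, and without it
their theorems fail. We state it as condition \textbf{(S)} below. It holds
automatically if the feature density is positive everywhere, or if the set where
it is positive is convex. Their intermediate result, Theorem~5, needs a further
small adjustment, which does not affect Theorems~1--3; see the remark in
Section~\ref{sec:general}. Their minimax lower bound is a separate argument that
we do not revisit.

The conditioning device is taken from \citet{CD}, and CBS themselves use it for
their Example~2. The closest earlier arguments are those of \citet{XSC19,XSC20},
who use it to obtain leading constants. They treat a fixed, compactly supported
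distribution, a constant $k$ and a regression function with three or four bounded
derivatives, and they still rely on Berry--Esseen bounds. Integration along
normals to the boundary follows \citet{Sam}, and a form of the identity giving
$\mathbb{E}T^2/2$ appears in \citet[Lemma~S.1]{SQC}. Our treatment of the tails,
by truncating the density and applying H\"older's inequality, follows CBS. No
result from these papers is assumed in our proofs.

Section~\ref{sec:setting} describes the setting. The theorems are stated in
Sections~\ref{sec:global} and~\ref{sec:local} and proved in
Section~\ref{sec:proofs}. Appendix~\ref{app:tube} proves a calculus lemma, and
Appendix~\ref{app:examples} contains the counterexamples.

We write $B(x,r)$ for the open Euclidean ball with centre $x$ and radius $r$, and
$a_d$ for the volume of the unit ball. The gradient and Hessian of $\varphi$ are
$\dot\varphi$ and $\ddot\varphi$, and matrices carry the operator norm. Surface
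measure on a hypersurface is denoted by $\mathrm{Vol}$; for $d=1$ it is counting
measure. Finally, $u\sim v$ means that $u/v\to1$.

\section{Statistical setting}\label{sec:setting}

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be independent pairs with a common
distribution $P$ on $\R^d\times\{0,1\}$. The marginal distribution $P_X$ has
density $f$, and $p_r(x):=P_X(B(x,r))$. The regression function is
$\eta(x):=\PP(Y=1\mid X=x)$, taken to be zero where $f=0$, and the Bayes
classifier is $\CB:=\mathbf{1}_{\{\eta\ge1/2\}}$.

For $\beta\in(0,1/2)$, let $K_\beta$ be the set of integers in
$[(n-1)^\beta,(n-1)^{1-\beta}]$. Given a Borel function $k:\R^d\to K_\beta$, let
$\hat S_n(x)$ be the average label of the $k(x)$ points among $X_1,\ldots,X_n$
that are closest to $x$. The \emph{local-$k$-nearest neighbour classifier} is
$\hat C_n^{k}:=\mathbf{1}_{\{\hat S_n\ge1/2\}}$. A constant $k$ gives the standard
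classifier.

Put $e(x):=\PP\{\hat C_n^k(x)\ne\CB(x)\}$. The excess risk over a Borel set $A$ is
\[
\cE_A(k):=\PP\{\hat C_n^k(X)\ne Y,\,X\in A\}-\PP\{\CB(X)\ne Y,\,X\in A\}
=\int_A|2\eta-1|\,e\,f\,dx .
\]
In particular, $0\le\cE_A(k)\le P_X(A)$. The global excess risk is
$\cE(k):=\cE_{\R^d}(k)$.

\section{Global risk of the $k$-nearest neighbour classifier}\label{sec:global}

The classes of CBS are indexed by $\theta=(\epsilon_0,M_0,\rho,\ell,g)$, where
$\epsilon_0,\rho>0$ and $M_0\ge1$. The function $\ell:(0,\infty)\to[1,\infty)$ is
non-increasing, and $g:(0,1)\to(0,1)$ is strictly increasing. They satisfy
$\ell(u)=o(u^{-\tau})$ and $g(u)=o(u^\tau)$ as $u\searrow0$, for every $\tau>0$.
Let $\cS:=\{\eta=1/2\}$ and $\cS^\epsilon:=\cS+B(0,\epsilon)$, and note that $f>0$
on $\cS$. The class $\cP_{d,\theta}$ consists of those $P$ for which some versions
of $f$ and $\eta$ satisfy the following conditions.
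\begin{description}
\item[(A.1)] The continuity points of $f$ form an open set of full $P_X$-measure.
\item[(A.2)] The set $\cS$ is non-empty, and $f$ is $C^2$ on $\cS^{\epsilon_0}$.
For $z\in\cS$, we have $f(z)\le M_0$ and
\[
\max\Bigl\{\|\dot f(z)\|,\ \sup_{B(z,\epsilon_0)}\|\ddot f\|\Bigr\}
\le f(z)\ell(f(z)).
\]
For $x\notin\cS^{\epsilon_0}$ and $0<r\le\epsilon_0$, we have
$p_r(x)\ge\epsilon_0a_dr^df(x)$.
\item[(A.3)] On $\cS^{2\epsilon_0}$, the function $\eta$ is twice differentiable,
$\|\dot\eta\|\le M_0$, $\|\ddot\eta\|\le M_0$, and
$\|\ddot\eta(x)-\ddot\eta(y)\|\le\epsilon$ whenever $\|x-y\|\le g(\epsilon)$. On
$\cS$, we have $\|\dot\eta\|\ge\epsilon_0M_0$. Further, $\eta$ is continuous on
$\{f>0\}$, and $|\eta-1/2|\ge1/\ell(f)$ on $\{f>0\}\setminus\cS^{\epsilon_0}$.
\item[(A.4)] $\mathbb{E}\|X\|^\rho\le M_0$.
\end{description}
Observe that \textbf{(A.3)} forces $\epsilon_0\le1$. Let $\cP^*_{d,\theta}$ be the
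subclass on which the following also holds.
\begin{description}
\item[(S)] For $x\in\{f>0\}\setminus\cS^{\epsilon_0}$, we have $\CB(y)=\CB(x)$ for
$P_X$-almost every $y\in B\bigl(x,\epsilon_0/\ell(f(x))\bigr)$.
\end{description}
The ball in \textbf{(S)} misses $\cS$, so the condition follows from the
intermediate value theorem when $\{f>0\}$ is convex. CBS use this constancy of
the Bayes label in Step~4 of the proof of their Theorem~5, and
Example~\ref{ex:gaps} shows that it cannot be omitted. We use it only pointwise.
On all of $\cP_{d,\theta}$, our proofs therefore give
Theorems~\ref{thm:standard}--\ref{thm:ss} for the excess risk over the complement
of the set of points at which \textbf{(S)} fails.

On $\cS$, define
\[
a:=\frac{\dot\eta^T\dot f/f+\tr(\ddot\eta)/2}{(d+2)a_d^{2/d}},\qquad
B_1:=\int_\cS\frac{f}{4\|\dot\eta\|}\dV,\qquad
B_2:=\int_\cS\frac{f^{1-4/d}a^2}{\|\dot\eta\|}\dV .
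\]

\begin{theorem}\label{thm:standard}
Fix $d$, $\theta$ and $\beta\in(0,1/2)$. The following hold as $n\to\infty$,
uniformly for $P\in\cP^*_{d,\theta}$ and constant $k\in K_\beta$.

(i) If $d\ge5$ and $\rho>4d/(d-4)$, then
\[
\cE(k)=\frac{B_1}{k}+B_2\Bigl(\frac kn\Bigr)^{4/d}
+o\Bigl(\frac1k+\Bigl(\frac kn\Bigr)^{4/d}\Bigr).
\]

(ii) In all other cases, for every $\epsilon>0$,
\[
\cE(k)=\frac{B_1}{k}
+o\Bigl(\frac1k+\Bigl(\frac kn\Bigr)^{\frac{\rho}{\rho+d}-\epsilon}\Bigr).
\]
\end{theorem}

With $\rho_*:=\rho/(\rho+d)$, case~(i) is exactly the case $\rho_*>4/d$, in which
the bound on the contribution from the tails is smaller than the squared bias.

\section{Local-$k$-nearest neighbour classifiers}\label{sec:local}

Write $\zeta:=4/(d+4)$. For $B>0$ and a Borel function $\tilde f$ with positive
part $\tilde f_+$, let
\[
k_{\tilde f}(x):=\max\Bigl[\lceil(n-1)^\beta\rceil,\
\min\bigl\{\lfloor B\{(n-1)\tilde f_+(x)\}^\zeta\rfloor,\
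\lfloor(n-1)^{1-\beta}\rfloor\bigr\}\Bigr].
\]

\subsection{Oracle classifier}

The oracle classifier takes $\tilde f=f$. Its leading constant is
\[
B_3:=\int_\cS\frac{f^{1-\zeta}}{\|\dot\eta\|}
\Bigl(\frac1{4B}+B^{4/d}a^2\Bigr)\dV .
\]

\begin{theorem}\label{thm:oracle}
Fix $d$, $\theta$, $\beta\in(0,1/2)$ and $0<B_*\le B^*<\infty$. The following hold
as $n\to\infty$, uniformly for $P\in\cP^*_{d,\theta}$ and $B\in[B_*,B^*]$.

(i) If $\rho>4$ and $\beta<4d(\rho-4)/\{\rho(d+4)^2\}$, then $B_3$ is bounded and
$\cE(k_f)=B_3n^{-\zeta}+o(n^{-\zeta})$.

(ii) If $\rho\le4$ and $\beta<\zeta$, then
$\cE(k_f)=o(n^{-\rho_*+\beta+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

\subsection{The semi-supervised nearest neighbour classifier}

Now let $f$ be estimated from $m$ unlabelled observations by
\[
\hat f_m(x):=\frac1{mh^d}\sum_{j=1}^mK\Bigl(\frac{x-X_{n+j}}{h}\Bigr),
\qquad h:=Am^{-1/(d+2\gamma)} .
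\]
Here $K$ is bounded and Borel, with $\int K=1$, $\int uK(u)\,du=0$ and
$\int\|u\|^2|K(u)|\,du<\infty$. CBS also ask that $K$ be a function of bounded
variation composed with a polynomial, which we do not need. The excess risk is
now averaged over the unlabelled sample as well.

For $\gamma\in(0,2]$ and $\lambda>0$, let $\mathcal{Q}_{d,\gamma,\lambda}$ be the
class of $P$ whose marginal density satisfies $f\le\lambda$ and, for all $x,y$,
\[
|f(x)-f(y)|\le\lambda\|x-y\|^\gamma\ \text{ if }\gamma\le1,\qquad
\|\dot f(x)-\dot f(y)\|\le\lambda\|x-y\|^{\gamma-1}\ \text{ if }\gamma>1 .
\]

\begin{theorem}\label{thm:ss}
Fix also $\gamma\in(0,2]$, $\lambda,m_0>0$ and $0<A_*\le A^*<\infty$. Both parts of
Theorem~\ref{thm:oracle} hold with $k_{\hat f_m}$ in place of $k_f$, uniformly for
$P\in\cP^*_{d,\theta}\cap\mathcal{Q}_{d,\gamma,\lambda}$, $A\in[A_*,A^*]$,
$B\in[B_*,B^*]$ and $m\ge m_0(n-1)^{2+d/\gamma}$.
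\end{theorem}

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large and all estimates are uniform. The positive constants
$c,C$ and the bounds implicit in $O$, $o$ and $\sim$ depend only on the parameters
and exponents that have been fixed. They never depend on $P$, on $k$, on the point
considered or on the sample.

We use two classical facts. The first is Bernstein's inequality
\citep[Chapter~2]{BLM}: if $\xi_1,\ldots,\xi_N$ are independent and centred, with
$|\xi_i|\le H$ and total variance at most $V$, then
\[
\PP\Bigl(\sum_i\xi_i\ge u\Bigr)\le\exp\Bigl(-\frac{u^2}{2V+2Hu/3}\Bigr),
\qquad u>0 .
\]
The second is that $2k^{-1/2}\{\mathrm{Bin}(k,p)-kp\}$ converges in distribution to
$N(0,1)$ when $k\to\infty$ and $p\to1/2$.

For $z\in\cS$, write $z^t:=z+t\dot\eta(z)/\|\dot\eta(z)\|$, and note that
$|a(z)|\le C\ell(f(z))$. The deterministic facts that we need are collected in the
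next lemma, which is proved in Appendix~\ref{app:tube}.

\begin{lemma}\label{lem:tube}
Let $P\in\cP_{d,\theta}$, $z\in\cS$ and $|t|<\epsilon_0$.
\begin{enumerate}
\item[(a)] The unique nearest point of $\cS$ to $z^t$ is $z$. For
$w\le\epsilon_0$, the map $(z,t)\mapsto z^t$ is a diffeomorphism from
$\cS\times(-w,w)$ onto $\cS^w$, whose Jacobian $J(z,t)$ lies between
$(1-|t|/\epsilon_0)^{d-1}$ and $(1+|t|/\epsilon_0)^{d-1}$.
\item[(b)] We have $\bigl|\eta(z^t)-1/2-t\|\dot\eta(z)\|\bigr|\le M_0t^2/2$, and
hence $\sgn(t)\{\eta(z^t)-1/2\}\ge\epsilon_0|t|/2$.
\item[(c)] On $B(z,\epsilon_0)$, the density $f$ is Lipschitz with constant
$2f(z)\ell(f(z))$. For large $n$, if $f(z^t)\ge n^{-1}$ then $f(z)\ge n^{-2}$.
\item[(d)] For fixed $q\in[0,\rho_*)$, we have $\int_{\R^d}f^{1-q}\,dx\le C$ and
$\int_\cS f^{1-q}\ell(f)^2\dV\le C$.
\end{enumerate}
\end{lemma}

\subsection{A general asymptotic expansion}\label{sec:general}

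Fix $d$, $\theta$, $\beta\in(0,1/2)$ and a sequence $\tau_n\to0$. Consider a
distribution $P\in\cP_{d,\theta}$, a Borel function $k:\R^d\to K_\beta$, a Borel set
$\cR$ and a width $w\in[n^{-\beta/4},\tau_n]$ such that
\begin{description}
\item[(B.1)] $k(x)\le\tau_n\,nw^df(x)$ for $x\in\cR$;
\item[(B.2)] $w\ell(f(z))\le\tau_n$ and $|k(z^t)/k(z)-1|\le\tau_n$ for
$z\in\cS\cap\cR$ and $|t|<w$.
\end{description}
The first condition makes the neighbours much closer than $w$. The second makes
$f$ and $k$ nearly constant at that scale. Put $r(z):=\{k(z)/(nf(z))\}^{1/d}$ and
\[
\Lambda_n:=\int_{\cS\cap\cR}\frac f{\|\dot\eta\|}
\Bigl(\frac1{4k}+r^4a^2\Bigr)\dV,\qquad
\Gamma_n:=\int_{\cS\cap\cR}\frac f{\|\dot\eta\|}
\Bigl(\frac1{4k}+r^4\ell(f)^2\Bigr)\dV .
\]
Let $\mathcal N$ be the set of points $z^t$, with $z\in\cS$ and $|t|<w$, for which
exactly one of $z$ and $z^t$ belongs to $\cR$.

\begin{theorem}\label{thm:general}
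The following hold uniformly over all such $P$, $k$, $\cR$ and $w$.

(i) $|\cE_{\cR\cap\cS^w}(k)-\Lambda_n|\le o(\Gamma_n)+P_X(\mathcal N)$.

(ii) If also $P\in\cP^*_{d,\theta}$ and $w\ell(n^{-2})\le\tau_n$, then
$\cE_{\cR\setminus\cS^w}(k)=O(n^{-M})$ for every $M>0$.
\end{theorem}

\begin{proof}
Step~1 reduces the vote to a binomial variable. Steps~2 and~3 prove~(i), and
Step~4 proves~(ii).

\medskip\noindent\textbf{Step 1: the vote is binomial.}
Fix $x$, and write $k=k(x)$ in this step. Let $D$ be the distance from $x$ to its
$(k+1)$th nearest neighbour, and let
\[
\mu:=\frac1{p_D(x)}\int_{B(x,D)}(\eta-1/2)f,\qquad
G:=\bigl\{|np_D(x)-k|\le k^{3/4}\bigr\}.
\]
Condition on the set of indices of the $k$ nearest neighbours and on the other
$n-k$ pairs. This determines $D$, and constrains the remaining $k$ pairs only by
$X_i\in B(x,D)$. They are therefore independent draws from
$P(\,\cdot\mid X\in B(x,D))$. Thus, given $D$, the vote $k\hat S_n(x)$ has the
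$\mathrm{Bin}(k,1/2+\mu)$ distribution.

The variable $p_D(x)$ is the $(k+1)$th smallest of the $n$ independent uniform
variables $p_{\|X_i-x\|}(x)$. Applying Bernstein's inequality to the number of
these below each of the levels $(k\pm k^{3/4})/n$ gives
$\PP(G^c)\le2\exp(-k^{1/2}/5)$. So, for every $M>0$,
\begin{equation}\label{eq:eG}
e(x)=e_G(x)+O(n^{-M}),\quad\text{where }\
e_G(x):=\PP\bigl(\{\hat C_n^k(x)\ne\CB(x)\}\cap G\bigr).
\end{equation}
Since $|\mu|\le1/2$, Bernstein's inequality applied to the vote shows that
\begin{equation}\label{eq:tail}
\text{if }\ \sgn\{\eta(x)-1/2\}\,\mu\ge\Delta>0\ \text{ on }G,
\quad\text{then }\ e_G(x)\le\exp\{-k(x)\Delta^2\}.
\end{equation}

\medskip\noindent\textbf{Step 2: its mean near the boundary.}
Let $x=z^t$, with $z\in\cS\cap\cR$ and $|t|<w$. Write $L=\ell(f(z))$,
$b=\|\dot\eta(z)\|$ and $r=r(z)$. We show that, on $G$,
\begin{equation}\label{eq:mu}
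\mu=bt+a(z)r^2+o(|t|+Lr^2).
\end{equation}
By Lemma~\ref{lem:tube}(c) and \textbf{(B.2)}, $f\sim f(z)$ on $B(z,2w)$. On $G$ we
have $p_D(x)\sim k(z)/n=r^df(z)$, and $r=o(w)$ by \textbf{(B.1)}. It follows that
$D<w$ and $a_dD^d\sim r^d$. For $\|u\|<D$, Taylor's theorem, \textbf{(A.2)} and
\textbf{(A.3)} give
\begin{align*}
\eta(x+u)-\eta(x)&=\dot\eta(x)^Tu+\tfrac12u^T\ddot\eta(z)u+o(D^2)
=\dot\eta(z)^Tu+o(D),\\
f(x+u)-f(x)&=\dot f(z)^Tu+o\bigl(f(z)LD\bigr).
\end{align*}
Hence $\{\eta(x+u)-\eta(x)\}f(x+u)$ equals
\[
f(x)\dot\eta(x)^Tu
+u^T\bigl\{\tfrac12f(z)\ddot\eta(z)+\dot\eta(z)\dot f(z)^T\bigr\}u
+o\bigl(f(z)LD^2\bigr).
\]
Over $B(0,D)$, the average of $u$ is zero, that of $uu^T$ is $D^2I/(d+2)$, and that
of $f(x+u)$ is $f(z)\{1+o(1)\}$. Therefore
\[
\mu=\eta(x)-1/2+a(z)a_d^{2/d}D^2+o(LD^2),
\]
and \eqref{eq:mu} follows from Lemma~\ref{lem:tube}(b).

\medskip\noindent\textbf{Step 3: integration along a normal.}
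Let $s:=k(z)^{-1/2}+Lr^2$. Then $s=o(w)$, because $k(z)\ge(n-1)^\beta$,
$w\ge n^{-\beta/4}$, $r=o(w)$ and $Lw\le\tau_n$. We show that
\begin{equation}\label{eq:normal}
\int_{-w}^w|t|\,e(z^t)\,dt
=\frac1{2b^2}\Bigl\{\frac1{4k(z)}+r^4a(z)^2\Bigr\}+o(s^2).
\end{equation}
Since $s^2\ge1/n$, \eqref{eq:eG} allows us to replace $e$ by $e_G$.

To prove \eqref{eq:normal} uniformly, it suffices to show that every sequence of
admissible $(n,P,k,\cR,w,z)$ with $n\to\infty$ has a subsequence along which it
holds. By boundedness, we can choose a subsequence along which
\[
b\to b_0>0,\qquad\frac{a(z)r^2}{s}\to\mu_0,\qquad
\frac1{2k(z)^{1/2}s}\to\sigma_0 .
\]
Let $Z$ be standard normal and put $T:=-(\mu_0+\sigma_0Z)/b_0$. Fix $v\in\R$ and
take $x=z^{sv}$. By \eqref{eq:mu}, $\mu/s\to b_0v+\mu_0$ uniformly on $G$, and in
particular $\mu\to0$. Step~1 and the central limit theorem then give
\[
\frac{\hat S_n(z^{sv})-1/2}{s}\ \xrightarrow{\ d\ }\
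b_0v+\mu_0+\sigma_0Z=b_0(v-T).
\]
The Bayes label of $z^{sv}$ is $\mathbf 1_{\{v\ge0\}}$. So, unless $v$ is an atom of
$T$, the probability $e_G(z^{sv})$ tends to $\PP(T>v)$ if $v>0$, and to $\PP(T<v)$
if $v<0$.

For a large enough constant $C$, \eqref{eq:mu} also gives $\sgn(v)\mu\ge bs|v|/2$
on $G$ whenever $C\le|v|<w/s$. As $k(z^{sv})s^2\ge1/2$ and $b\ge\epsilon_0$, it
follows from \eqref{eq:tail} that $e_G(z^{sv})\le\exp(-\epsilon_0^2v^2/8)$ for these
$v$. By dominated convergence,
\begin{align*}
\frac1{s^2}\int_{-w}^w|t|\,e_G(z^t)\,dt
&=\int_{-w/s}^{w/s}|v|\,e_G(z^{sv})\,dv\\
&\to\int_0^\infty v\,\PP(|T|>v)\,dv
=\frac{\mathbb{E}T^2}{2}=\frac{\sigma_0^2+\mu_0^2}{2b_0^2}.
\end{align*}
This proves \eqref{eq:normal}.

Now let $\mathcal T:=\{z^t:z\in\cS\cap\cR,\ |t|<w\}$. On this set,
Lemma~\ref{lem:tube}(a)--(c) gives
\[
|2\eta(z^t)-1|\,f(z^t)\,J(z,t)=2b\,|t|\,f(z)\{1+o(1)\}.
\]
Multiplying \eqref{eq:normal} by $2bf(z)$ and integrating over $\cS\cap\cR$
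therefore yields $\cE_{\mathcal T}(k)=\Lambda_n+o(\Gamma_n)$. The symmetric
difference of $\mathcal T$ and $\cR\cap\cS^w$ is $\mathcal N$, so (i) follows.

\medskip\noindent\textbf{Step 4: points away from the boundary.}
Let $x\in\cR\setminus\cS^w$, and note that $f(x)\ge1/n$ by \textbf{(B.1)}. We first
find a ball $U$ centred at $x$, of radius at most $1$, such that
\begin{equation}\label{eq:U}
U\cap\cS^{w/2}=\emptyset,\qquad
\CB=\CB(x)\ \ P_X\text{-a.e.\ on }U,\qquad P_X(U)\ge cw^df(x).
\end{equation}
If $x\notin\cS^{\epsilon_0}$, then $U=B(x,w/2)$ has these properties by
\textbf{(A.2)} and \textbf{(S)}, since $w\ell(f(x))\le\tau_n$.

Otherwise $x=z^t$ with $w\le|t|<\epsilon_0$. Take $t>0$, the other case being
symmetric, and let $U=B(x,t-w/2)$. This ball lies in
$\cS^{2\epsilon_0}\setminus\cS^{w/2}$, where $\eta$ is continuous and differs from
$1/2$. That gives the first two properties. For the third, let $y$ be whichever of
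$x$ and $z$ has the larger density. The set $U\cap B(z,\epsilon_0)$ contains the
balls of radius $w/4$ centred at $z^{3w/4}$ and at $z^{t-w/4}$, and one of these
lies within distance $w$ of $y$. On that ball, Lemma~\ref{lem:tube}(c) gives
\[
f\ge f(y)-2wf(z)\ell(n^{-2})\ge(1-2\tau_n)f(y)\ge f(x)/2 .
\]
This completes the proof of \eqref{eq:U}.

By \eqref{eq:U} and \textbf{(B.1)}, $nP_X(U)>2k(x)$, so on $G$ we have
$B(x,D)\subseteq U$. The part of $B(x,D)$ where $f<1/n$ has mass at most
$a_d/n\le p_D(x)/2$. On the rest, Lemma~\ref{lem:tube}(b) and \textbf{(A.3)} give
\[
|\eta-1/2|\ge\min\{\epsilon_0w/4,\ 1/\ell(1/n)\}\ge cn^{-\beta/4}.
\]
The sign of $\eta-1/2$ agrees with its sign at $x$ almost everywhere on $U$. Hence
\eqref{eq:tail} applies with $\Delta=cn^{-\beta/4}/2$. Since
$k(x)\ge(n-1)^\beta$, it gives $e_G(x)=O(n^{-M})$, and (ii) follows
from~\eqref{eq:eG}.
\end{proof}

\begin{remark}
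Theorem~5 of CBS assumes the second half of \textbf{(B.2)}. With
$c_n:=\sup_{z\in\cS}\ell\{k(z)/(n-1)\}$, it takes
\[
w=\frac1{c_n\{\beta\log(n-1)\}^{1/2}},\qquad
\cR\subseteq\Bigl\{f\ge\frac{k\,c_n^d}{n-1}\log^d\frac{n-1}{k}\Bigr\}.
\]
Then $w=n^{-o(1)}$, and \textbf{(B.1)} and \textbf{(B.2)} hold once
$\tau_n\ge\{\beta\log(n-1)\}^{-1/2}$. Every point of $\mathcal N$ lies in $\cS^w$
and within $w$ of $\partial\cR$. So part~(i) gives their expansion, with both of
their remainder bounds, for the part of $\cR$ inside $\cS^w$. Part~(ii) covers the
rest of $\cR$ when $\ell(u^2)=O(\ell(u))$ as $u\searrow0$, as happens for constants
and powers of a logarithm. It does so for every $\ell$ if $c_n$ is replaced by
$\ell(n^{-2})$. Example~\ref{ex:ell} shows that some such adjustment is needed. The
term $O(n^{-M})$ appears in their proof, though not in their statement.
\end{remark}

For the global risk, we apply Theorem~\ref{thm:general} to a superlevel set of $f$.

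\begin{corollary}\label{cor:global}
Fix $\kappa\in(0,\beta/4]$ and $q\in(0,\rho_*)$. Let $P\in\cP^*_{d,\theta}$,
$w=n^{-\kappa}$, $\delta\ge1/n$ and $\cR=\{f\ge\delta\}$. Suppose that
$k\le nw^{d+1}f$ on $\cR$, and that $k(z^t)\sim k(z)$ uniformly for
$z\in\cS\cap\cR$ and $|t|<w$. Then
\[
\cE(k)=\Lambda_n+o(\Gamma_n)+O(\delta^q).
\]
\end{corollary}

\begin{proof}
As $w\ell(n^{-2})\to0$, both parts of Theorem~\ref{thm:general} apply. If $|t|<w$ and
either $z$ or $z^t$ belongs to $\cR$, then Lemma~\ref{lem:tube}(c) gives
$f(z)\ge n^{-2}$, and hence $f(z^t)\sim f(z)$. Thus
$\mathcal N\cup\cR^c\subseteq\{f<2\delta\}$. By Lemma~\ref{lem:tube}(d), this set has
probability at most $(2\delta)^q\int f^{1-q}=O(\delta^q)$.
\end{proof}

To simplify $\Lambda_n$ and $\Gamma_n$, we will discard parts of these integrals by
means of the following consequence of Lemma~\ref{lem:tube}(d):
\begin{equation}\label{eq:discard}
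\int_\cS\frac f{\|\dot\eta\|}\bigl\{1+a^2+\ell(f)^2\bigr\}
\Bigl(\frac\delta f\Bigr)^q\dV=O(\delta^q).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:standard}}

\begin{proof}
Let $q_0=4/d$ in case~(i) and $q_0=\rho_*-\epsilon$ in case~(ii), and fix a positive
$q\in(q_0,\rho_*)$. Apply Corollary~\ref{cor:global} with $\delta=k/(nw^{d+1})$.
Since $k/n\le n^{-\beta}$, we have $\delta\le(k/n)^{1-\kappa(d+1)/\beta}$. For small
enough $\kappa$, it follows that $\delta^q=o((k/n)^{q_0})$.

On $\cS\setminus\cR$ we have $1/k\le(\delta/f)^q$. By \eqref{eq:discard}, the terms
in $1/(4k)$ therefore contribute $B_1/k+O(\delta^q)$ to each of $\Lambda_n$ and
$\Gamma_n$. Also $B_1\le C$ by Lemma~\ref{lem:tube}(d). For the terms in $r^4$, note
that $r^4\le(\delta/f)^{4/d}$.

In case~(i), $4/d<q$, so $r^4\le(\delta/f)^q$ on $\cS\setminus\cR$. Hence these terms
contribute $B_2(k/n)^{4/d}+O(\delta^q)$ to $\Lambda_n$. Lemma~\ref{lem:tube}(d) with
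exponent $4/d$ shows that $B_2\le C$ and that they contribute $O((k/n)^{4/d})$
to~$\Gamma_n$.

In case~(ii), $q<4/d$, so $r^4\le(\delta/f)^q$ on $\cS\cap\cR$. Hence these terms
contribute $O(\delta^q)$ to both $\Lambda_n$ and $\Gamma_n$.
\end{proof}

\subsection{Proofs of results from Section~\ref{sec:local}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We prove the result for $k=k_{\tilde f}$, uniformly over all Borel $\tilde f$ with
$\sup_x|\tilde f(x)-f(x)|\le n^{\beta-1}$. In both cases $\beta<\zeta$. Fix
$\alpha\in(\beta/\zeta,1)$ and $q\in(0,\rho_*)$, and put $\delta=n^{\alpha-1}$. Since
$\alpha>\alpha\zeta>\beta$, on $\{f\ge\delta/2\}$ we have $\tilde f\sim f$ and
\begin{equation}\label{eq:k}
k\sim\min\{B(nf)^\zeta,\ n^{1-\beta}\}.
\end{equation}
On $\cR=\{f\ge\delta\}$, this gives $k/(nf)\le Cn^{-\alpha(1-\zeta)}\le w^{d+1}$,
provided that $\kappa$ is small enough. For $z\in\cS\cap\cR$ and $|t|<w$,
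Lemma~\ref{lem:tube}(c) gives $f(z^t)\sim f(z)$, so $k(z^t)\sim k(z)$
by~\eqref{eq:k}. Thus Corollary~\ref{cor:global} applies.

(i) The condition on $\beta$ is equivalent to $(1-\beta/\zeta)\rho_*>\zeta$. We can
therefore choose $\alpha$ and $q$ with $(1-\alpha)q>\zeta$, and then $q>\zeta$ and
$\delta^q=o(n^{-\zeta})$. The same condition implies $\zeta<1-\beta$. Since
$f\le M_0$ on $\cS$, \eqref{eq:k} gives
\[
k\sim B(nf)^\zeta\quad\text{and}\quad r^4\sim B^{4/d}(nf)^{-\zeta}
\qquad\text{on }\cS\cap\cR .
\]
So the integrand of $\Lambda_n$ is asymptotic to $n^{-\zeta}$ times that of $B_3$.
Lemma~\ref{lem:tube}(d) with exponent $\zeta$ gives $B_3\le C$ and
$\Gamma_n=O(n^{-\zeta})$. Finally, $(nf)^{-\zeta}\le(\delta/f)^q$ on
$\cS\setminus\cR$, so \eqref{eq:discard} yields
$\Lambda_n=B_3n^{-\zeta}+o(n^{-\zeta})$.

(ii) Now $q<\rho_*\le\zeta$. On $\cS\cap\cR$ we have $\delta\le f\le M_0$, so
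by~\eqref{eq:k},
\[
1/k+r^4\le C\{(nf)^{-\zeta}+n^{\beta-1}\}\le C(\delta/f)^q .
\]
Hence $\cE(k)=O(\delta^q)=O(n^{-(1-\alpha)q})$ by \eqref{eq:discard}. As
$\alpha\searrow\beta/\zeta$ and $q\nearrow\rho_*$, the exponent $(1-\alpha)q$ tends
to $\rho_*-\beta\rho_*/\zeta\ge\rho_*-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
The lower bound on $m$ gives $h^\gamma\le C/n$ and $mh^d\ge cn^2$. For almost every
$x$, the bias of $\hat f_m(x)$ is therefore at most
$\lambda h^\gamma\int\|u\|^\gamma|K(u)|\,du\le C/n$. Its variance is at most
$\lambda\int K^2/(mh^d)\le Cn^{-2}$, and each of its $m$ summands is bounded by
$Cn^{-2}$. By Bernstein's inequality and Fubini's theorem,
\begin{equation}\label{eq:kde}
\PP\bigl\{|\hat f_m(X)-f(X)|>n^{\beta-1}\bigr\}\le2\exp(-cn^{2\beta}).
\end{equation}
Let $\tilde f(x):=\hat f_m(x)$ if $|\hat f_m(x)-f(x)|\le n^{\beta-1}$, and let
$\tilde f(x):=f(x)$ otherwise. The preceding proof applies to $k_{\tilde f}$
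conditionally on the unlabelled sample, with bounds that do not depend on that
sample. The classifiers based on $k_{\tilde f}$ and $k_{\hat f_m}$ agree at $X$
outside the event in \eqref{eq:kde}, so their risks differ by at most
$2\exp(-cn^{2\beta})$.
\end{proof}

\appendix

\section{Tubular neighbourhoods and integration over the boundary}\label{app:tube}

Part~(a) of Lemma~\ref{lem:tube} is classical \citep{Fed}. The arguments below
for~(a) and~(d) are essentially those of CBS.

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
(a) By \textbf{(A.3)}, $\cS$ is a closed subset of $\R^d$ and a $C^2$ hypersurface,
with unit normal $\nu=\dot\eta/\|\dot\eta\|$. Suppose that $y\in\cS$ and
$\|y-z^t\|\le|t|$. Then $\|y-z\|<2\epsilon_0$. Expanding the square, and then
applying Taylor's theorem to $\eta(y)=\eta(z)$, we obtain
\[
\|y-z\|^2\le2t\,\nu(z)^T(y-z)\le\frac{|t|}{\epsilon_0}\|y-z\|^2 .
\]
Thus $y=z$, which proves the first claim and injectivity. The map is onto because
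the vector from a point to its nearest point in $\cS$ is normal to $\cS$. Its
derivative sends the $t$ direction to $\nu$, and acts on the tangent space as
$I+t(I-\nu\nu^T)\ddot\eta/\|\dot\eta\|$. Since
$\|\ddot\eta\|/\|\dot\eta\|\le1/\epsilon_0$ on $\cS$, the derivative is invertible
and $J$ has the stated bounds.

(b) This is Taylor's theorem, combined with $\|\dot\eta(z)\|\ge\epsilon_0M_0$ and
$M_0\ge1$.

(c) By \textbf{(A.2)}, $\|\dot f\|\le(1+\epsilon_0)f(z)\ell(f(z))$ on
$B(z,\epsilon_0)$, which gives the first claim. Hence
$f(z^t)\le3f(z)\ell(f(z))\le Cf(z)^{2/3}$, which gives the second.

(d) The first bound is trivial for $q=0$. For $0<q<\rho_*$ we have
$\rho(1-q)/q>d$, so by H\"older's inequality and \textbf{(A.4)},
\[
\int f^{1-q}\le(1+M_0)^{1-q}
\Bigl\{\int(1+\|x\|^\rho)^{-(1-q)/q}\,dx\Bigr\}^q\le C .
\]
Now fix $q'\in(q,\rho_*)$. For $|t|\le\epsilon_0/\{4\ell(f(z))\}$, we have
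$f(z^t)\ge f(z)/2$ and $J(z,t)\ge c$. Changing variables as in~(a) therefore gives
\[
\int_\cS\frac{f^{1-q'}}{\ell(f)}\dV\le C\int_{\R^d}f^{1-q'}\le C .
\]
The second bound follows because $\ell(u)^3\le Cu^{q-q'}$ for $0<u\le M_0$.
\end{proof}

\section{The need for the additional conditions}\label{app:examples}

The two examples below play no part in the proofs. In both,
$\phi(u):=(1-16u^2)_+^3$.

\begin{example}[Condition \textbf{(S)} cannot be omitted]\label{ex:gaps}
As in Example~1 of CBS, let $f_*$ be the density proportional to
$(1-\|x\|^2)_+^2$, and let $\eta(x)=\|x\|^2$ on the open unit ball. For
$N\in\mathbb N$, put $\psi_N(u):=\sum_{j=1}^N\phi\{N(u-2)-j\}$ and
$c_0:=(\int\phi)^d\le1/2$, and let
\[
f(x):=(1-c_0N^{-2})f_*(x)+N^{-2}\prod_{i=1}^d\psi_N(x_i).
\]
The second term consists of $N^d$ bumps outside the unit ball, with disjoint
supports and each of mass $c_0N^{-d-2}$. On each bump, let $\eta$ be identically
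$0$ or identically $1$.

The gradient of $f$ is Lipschitz uniformly in $N$. Moreover,
$\int_{u-r}^{u+r}\psi_N\ge cr\psi_N(u)$ for $0<r\le1$. Indeed, if $\psi_N(u)>0$ and
$r\le2/N$, then the bump containing $u$ supplies this mass, while for larger $r$
the interval contains at least $Nr/2$ whole bumps. Taking products gives the last
part of \textbf{(A.2)} on the bumps. So, for any $\rho$, all of these distributions
belong to a single class $\cP_{d,\theta}\cap\mathcal Q_{d,2,\lambda}$, with
$\epsilon_0$ small and with $M_0$, $\lambda$ and the constant function $\ell$ large.

We now use the standard random labelling argument \citep[Chapter~7]{DGL}. Take
$N=\lceil(2n)^{1/(d+2)}\rceil$, and label the bumps by independent fair coin tosses.
Each bump contains no labelled observation with probability at least $1/2$. In
that event any classifier, even one that knows $f$, errs there with probability
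$1/2$. Some labelling therefore has excess risk at least
$c_0N^{-2}/4\ge cn^{-2/(d+2)}$. This is of larger order than $n^{-4/(d+4)}$, so
part~(i) of each of Theorems~\ref{thm:standard}--\ref{thm:ss} fails with
$\cP_{d,\theta}$ in place of $\cP^*_{d,\theta}$.

If both factors $N^{-2}$ in the definition of $f$ are deleted and $N^d\ge2n$, then
the distributions still lie in a single class $\cP_{d,\theta}$, and the lower bound
becomes $c_0/4$. So part~(ii) of Theorems~\ref{thm:standard}
and~\ref{thm:oracle} fails as well.
\end{example}

\begin{example}[The condition on $w\ell(n^{-2})$ cannot be omitted]\label{ex:ell}
Take $d=\rho=1$, $M_0=3$, $\epsilon_0=1/12$, $\beta<1/5$ and
$\ell(u)=48\exp\{\log_+^{1/2}(1/u)\}$. Let $\eta(x)=1/2+x/4$ on $(-1,1)$ and
$\eta=0$ elsewhere, so that $\cS=\{0\}$. Let $k(x)=\lfloor(n-1)^{1-\beta}\rfloor$
for $x\le\epsilon_0/4$, and $k(x)=k_1:=\lceil(n-1)^\beta\rceil$ otherwise. With $c_n$
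and $w$ as in the remark in Section~\ref{sec:general}, put
\[
\delta:=\frac{k_1c_n}{n-1}\log\frac{n-1}{k_1},\qquad
\omega:=\Bigl\{\frac{\sup|\phi''|}{\ell(3\delta)}\Bigr\}^{1/2}.
\]
On $(-1,1)$, let
$f(x)=n^{-2}+2\delta\phi(x/\omega)+2\delta\phi\{(x-\epsilon_0/2)/\omega\}$, and
spread the remaining mass uniformly over $(-3,-2)$. For large $n$, this
distribution belongs to $\cP^*_{1,\theta}$, and
$\cR:=\{x>\epsilon_0/4:f(x)>\delta\}$ satisfies the hypotheses of Theorem~5 of CBS.
As $\cR$ is bounded away from $\cS$, every term in their expansion vanishes.

However,
\[
\frac{n}{k_1}P_X\bigl((-1,1)\bigr)
=\exp\Bigl[\bigl\{\beta^{1/2}-\tfrac12(1-\beta)^{1/2}+o(1)\bigr\}
\log^{1/2}n\Bigr]\to0 .
\]
By Markov's inequality, with probability tending to one there are fewer than
$k_1/2$ observations with label $1$. The classifier is then wrong throughout $\cR$.
Hence $\cE_\cR(k)\ge c\delta\omega\ge1/n$, which is not $O(n^{-M})$ for $M>1$.
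\end{example}

\begin{thebibliography}{99}

\bibitem[Boucheron, Lugosi and Massart(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Cannings, Berrett and Samworth(2020)]{CBS}
Cannings, T.~I., Berrett, T.~B. and Samworth, R.~J. (2020).
Local nearest neighbour classification with applications to semi-supervised
learning. \emph{Ann. Statist.} \textbf{48}, 1789--1814. arXiv:1704.00642.

\bibitem[Chaudhuri and Dasgupta(2014)]{CD}
Chaudhuri, K. and Dasgupta, S. (2014).
Rates of convergence for nearest neighbor classification.
\emph{Adv. Neural Inf. Process. Syst.} \textbf{27}, 3437--3445.

\bibitem[Cover and Hart(1967)]{CH}
Cover, T.~M. and Hart, P.~E. (1967).
Nearest neighbor pattern classification.
\emph{IEEE Trans. Inform. Theory} \textbf{13}, 21--27.

\bibitem[Devroye, Gy\"orfi and Lugosi(1996)]{DGL}
Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996).
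\emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[D\"oring, Gy\"orfi and Walk(2018)]{DGW}
D\"oring, M., Gy\"orfi, L. and Walk, H. (2018).
Rate of convergence of $k$-nearest-neighbor classification rule.
\emph{J. Mach. Learn. Res.} \textbf{18}(227), 1--16.

\bibitem[Federer(1959)]{Fed}
Federer, H. (1959). Curvature measures.
\emph{Trans. Amer. Math. Soc.} \textbf{93}, 418--491.

\bibitem[Fix and Hodges(1951)]{FH}
Fix, E. and Hodges, J.~L. (1951).
Discriminatory analysis. Nonparametric discrimination: consistency properties.
Technical report, USAF School of Aviation Medicine.

\bibitem[Gadat, Klein and Marteau(2016)]{GKM}
Gadat, S., Klein, T. and Marteau, C. (2016).
Classification in general finite dimensional spaces with the $k$-nearest neighbor
rule. \emph{Ann. Statist.} \textbf{44}, 982--1009.

\bibitem[Hall, Park and Samworth(2008)]{HPS}
Hall, P., Park, B.~U. and Samworth, R.~J. (2008).
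Choice of neighbor order in nearest-neighbor classification.
\emph{Ann. Statist.} \textbf{36}, 2135--2152.

\bibitem[Samworth(2012)]{Sam}
Samworth, R.~J. (2012). Optimal weighted nearest neighbour classifiers.
\emph{Ann. Statist.} \textbf{40}, 2733--2763.

\bibitem[Stone(1977)]{Stone}
Stone, C.~J. (1977). Consistent nonparametric regression.
\emph{Ann. Statist.} \textbf{5}, 595--620.

\bibitem[Sun, Qiao and Cheng(2016)]{SQC}
Sun, W., Qiao, X. and Cheng, G. (2016).
Stabilized nearest neighbor classifier and its statistical properties.
\emph{J. Amer. Statist. Assoc.} \textbf{111}, 1254--1265.

\bibitem[Xing, Song and Cheng(2019)]{XSC19}
Xing, Y., Song, Q. and Cheng, G. (2019).
Benefit of interpolation in nearest neighbor algorithms.
arXiv:1909.11720; see also arXiv:2202.11817.

\bibitem[Xing, Song and Cheng(2020)]{XSC20}
Xing, Y., Song, Q. and Cheng, G. (2020).
Predictive power of nearest neighbors algorithm under random perturbation.
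arXiv:2002.05304.

\end{thebibliography}
\end{document}
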